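# Transverse Force on a Free Vortex in a Bose Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse force that thermal excitations exert on a vortex is usually identified with the Iordanskii force, whose coefficient is $\kappa\rho_n$. I calculate it from the Bogoliubov equations for a freely moving vortex line, in a form that converges absolutely and needs no regularization. At low temperature the coefficient is $\kappa\rho_n[1-(22\pi^4/147)(k_BT/mc^2)^2+\dots]$, independently of the equation of state. For $k_BT\gg mc^2$ the Iordanskii formula fails in leading order: the ratio of the coefficient to $\kappa\rho_n$ vanishes at least as fast as $T^{-1/2}$. The transverse cross section of fast excitations is opposite in sign to that of phonons.

## I. Introduction

The motion of quantized vortices controls the exchange of momentum between the two components of a superfluid. For a straight vortex along $\hat{\bf z}$, with circulation $\kappa=2\pi\hbar/m$ and velocity ${\bf v}_V$, the Magnus force balances the force per unit length due to the excitations:

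$$
\rho_s\kappa\,({\bf v}_V-{\bf v}_s)\times\hat{\bf z}={\bf F}
=D_\parallel({\bf v}_n-{\bf v}_V)-D_\perp\,\hat{\bf z}\times({\bf v}_n-{\bf v}_V). \tag{1}
$$

Here $\rho_s,{\bf v}_s$ and $\rho_n,{\bf v}_n$ are the densities and velocities of the superfluid and normal components. Iordanskii [1] found $D_\perp=\kappa\rho_n$, while the arguments of Thouless, Ao and Niu and of Wexler [2] give $D_\perp=0$.

Wexler and Thouless [3] objected that the partial-wave formula of Cleary [4], used by Sonin [5] to obtain the Iordanskii force, rests on the rearrangement of divergent series. With a cutoff they found a much smaller force, proportional to $T^6$. They noted that its coefficient depended on the limiting process and might be changed by corrections to the phase shifts.

The term linear in $\kappa$ has since been confirmed for freely propagating phonons by Shelankov [6], Stone [7], and Flaig and Fischer [8]. The closest work on the next term is that of Furtado *et al.* [9]. They apply Cleary's formula to sound on a prescribed vortex flow and find

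$$
p\,\sigma_\perp=2\pi\alpha-\frac{\pi^3}{3}\alpha^3+\dots, \tag{2}
$$

where $\sigma_\perp$ is the transverse cross section, $p$ is the wave number normal to the line, $\alpha=\kappa\omega/2\pi c^2$, and $c$ is the speed of sound. They argue that the cubic term is universal. Their model includes neither dispersion nor the motion of the vortex in the wave.

Beyond the phonon regime, $D_\perp=\kappa\rho_n$ rests on a quasiclassical argument for a general spectrum [5]. Fedichev and Shlyapnikov [10] retained the Iordanskii force for a dilute gas hotter than its chemical potential. In Hartree–Fock kinetic models [11], by contrast, the mean field felt by thermal atoms does not involve the condensate phase at all. Both the size of the first correction and the range of validity of the Iordanskii force can be decided by a calculation that covers all wavelengths.

## II. Scattering of Bogoliubov excitations by a free vortex

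The calculation is made in the Bogoliubov approximation, in which the excitations do not interact with one another. For $k_BT\ll mc^2$ it gives

$$
D_\perp=\kappa\rho_n-\frac{11\pi^4}{6615}\,\frac{\kappa^3(k_BT)^6}{\hbar^5c^9}+O(T^7|\ln T|), \tag{3}
$$

where $\rho_n$ is Landau's normal density for the full spectrum. For $k_BT\gg mc^2$ it gives a finite limit for $D_\perp/T$, so that

$$
\frac{D_\perp}{\kappa\rho_n}=O\!\left[\left(\frac{mc^2}{k_BT}\right)^{1/2}\right]. \tag{4}
$$

From now on $\hbar=m=c=k_B=1$, so that $\kappa=2\pi$.

*The wave equation.* The condensate, normalized to unity at infinity, obeys

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\mu(|\psi|^2)\psi. \tag{5}
$$

The function $\mu$ is smooth, with $\mu'>0$, $\mu(1)=0$ and $\mu'(1)=1$. The dilute gas has $\mu(n)=n-1$. The vortex is $\psi_0=f(r)e^{i\theta}$, where $f$ starts linearly from zero and increases monotonically, with the differentiable expansion $f=1-1/(4r^2)+O(r^{-4})$. These properties are standard for the dilute gas and are assumed for other $\mu$.

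Put $U=\mu(f^2)$ and $g=f^2\mu'(f^2)$. The excitations satisfy the Bogoliubov equations [12]

$$
(-\tfrac12\nabla^2+V)\Psi=\omega\sigma_3\Psi,\qquad
V=\begin{pmatrix}U+g&ge^{2i\theta}\\ ge^{-2i\theta}&U+g\end{pmatrix}. \tag{6}
$$

Nothing pins the vortex, so these equations include its oscillation in the wave. For a partial wave $\Psi_l=r^{-1/2}(ue^{i(l+1)\theta},ve^{i(l-1)\theta})e^{iqz}$, the real vector $y=(u,v)$ obeys

$$
\begin{gathered}
y''=(M+N)y,\qquad M=q^2+2+2\sigma_1-2\omega\sigma_3,\\
N=\frac{(l+\sigma_3)^2-\frac14}{r^2}+w,\qquad w=2U+2(g-1)(1+\sigma_1).
\end{gathered}\tag{7}
$$

Below, $\lesssim$ denotes an inequality up to a constant that depends only on $\mu$. Thus $|w|\lesssim(1+r)^{-2}$ and $|w'|\lesssim(1+r)^{-3}$.

The eigenvalues of $M$ are $-p^2$ and $\Lambda^2$. With $k^2=p^2+q^2$ the spectrum is $\omega^2=k^2+k^4/4$. Define

$$
\beta=\frac1{\sqrt{1+\omega^2}}=\frac1{1+k^2/2},\qquad
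\alpha=\omega\beta=\frac{k}{d\omega/dk}. \tag{8}
$$

Then $\alpha^2+\beta^2=1$, $\Lambda^2+p^2=4/\beta$, and $\Lambda^2\ge4+k^2$.

Let $\phi$ and $\chi$ be the components of $y$ along the propagating and evanescent eigenvectors of $M$. The Pauli matrices of this basis are $\tau_3=\alpha\sigma_3-\beta\sigma_1$ and $\tau_1=\beta\sigma_3+\alpha\sigma_1$, and matrix indices will refer to it. We have

$$
N=N_0+W,\qquad N_0=\frac{(l+\alpha\tau_3)^2-\frac14}{r^2},\qquad
W=\frac{\beta^2+2l\beta\tau_1}{r^2}+w. \tag{9}
$$

So $\alpha$ acts as an Aharonov–Bohm flux, which rises from zero to one quantum as $k$ increases.

The regular solution that does not grow at infinity is normalized by

$$
\phi_l\to\sqrt{\frac2{\pi p}}\cos\left(pr-\frac{l\pi}2-\frac\pi4+\delta_l\right),\qquad \chi_l=O(r^{-2}). \tag{10}
$$

This defines $\delta_l$ modulo $\pi$. Let $x_l$ be the value of $2(\delta_l-\delta_{l+1})$ reduced to $(-\pi,\pi]$.

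*The force.* I define ${\bf F}$ through the drift of the vortex. Write $\psi=\psi_0({\bf r}-{\bf v}_Vt)+\psi_1+\psi_2$. The excitation field $\psi_1$ is of order $\rho^{-1/2}$, where $\rho$ is the bulk density, and $\psi_2$ and ${\bf v}_V$ are of order $\rho^{-1}$. In a steady state the average of Eq. (5) at order $\rho^{-1}$ is

$$
-i{\bf v}_V\cdot\nabla\psi_0={\cal L}\langle\psi_2\rangle+\frac1\rho\frac{\delta E_2}{\delta\psi_0^*}.
$$

Here ${\cal L}$ is the static linearized operator, and $E_2=\sum n\int\Psi^\dagger(-\frac12\nabla^2+V)\Psi$ is the energy of modes with occupations $n$. The derivative is taken at fixed $\Psi$.

The superfluid velocity at infinity is defined by $\langle\psi_2\rangle=\psi_0[i{\bf v}_s\cdot{\bf r}+o(r)]$, where the gradient of the remainder tends to zero. Multiply the averaged equation by $\nabla\psi_0^*$, take twice the real part, and integrate over the plane. We have

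$$
{\cal L}\nabla\psi_0=0,\qquad
{\cal L}(i{\bf v}_s\cdot{\bf r}\,\psi_0)=-i{\bf v}_s\cdot\nabla\psi_0,\qquad
\int{\rm Im}(\partial_x\psi_0^*\partial_y\psi_0)\,d^2r=\pi.
$$

The remainder gives no surface term, since $\nabla\psi_0=O(1/r)$. Therefore

$$
\rho\kappa({\bf v}_V-{\bf v}_s)\times\hat{\bf z}={\bf F}=\sum n\int\Psi^\dagger(\nabla V)\Psi\,d^2r. \tag{11}
$$

To this order $\rho$ and $\rho_s$ are interchangeable on the left. Axially symmetric populations exert no force. These include the zero-point motion and incoherently occupied modes bound to the line.

The state $\alpha^{-1/2}\sum_l i^le^{i\delta_l}\Psi_l$ describes unit density of excitations arriving with wave vector $(p,0,q)$. The operator $(\partial_x+i\partial_y)V$ connects $l$ only to $l+1$, with radial integrand

$$
h_l(r)=\tfrac12\,y_{l+1}\cdot w'y_l+\frac{2g}{r}(\phi_l\chi_{l+1}-\chi_l\phi_{l+1}). \tag{12}
$$

Apply $\partial_x+i\partial_y$ to Eq. (6). The differentiated wave has radial part $z_l=y_l'-(l+\sigma_3+\frac12)y_l/r$. Green's identity and Eq. (10) then give

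$$
\int_0^\infty h_l\,dr=\tfrac12\left[y_{l+1}\cdot z_l'-y_{l+1}'\cdot z_l\right]_{r\to\infty}
=\frac p\pi\sin(\delta_l-\delta_{l+1}). \tag{13}
$$

This is the analogue of an identity familiar for electrons in metals [13]. Each term enters Eq. (11) with the factor $-(2\pi i/\alpha)e^{i(\delta_l-\delta_{l+1})}$, so

$$
F_x+iF_y=\frac{p^2}{\alpha}(\sigma_\parallel-i\sigma_\perp),\qquad
p\sigma_\parallel=\sum_l(1-\cos x_l),\qquad p\sigma_\perp=\sum_l\sin x_l. \tag{14}
$$

This is Cleary's form. It was obtained by exchanging a sum and an integral, a step of the kind questioned in Ref. [3], which must now be justified.

*High partial waves.* There is an $l_0$, independent of $p$ and $q$, such that for $|l|\ge l_0$

$$
\int_0^\infty|h_l|\,dr\lesssim\frac{p}{l^2+p^2}, \tag{15}
$$

$$
\left|\delta_l+\frac{\pi\alpha}{2}\,{\rm sgn}\,l\right|\lesssim\frac{\min(1,k^2)}{|l|}\pmod\pi. \tag{16}
$$

To prove these bounds, take $|l|$ so large that $\frac34l^2/r^2\le N\le2l^2/r^2$ and $-N'\ge l^2/r^3$ as quadratic forms. Put $Q_n=\int|y|^2r^{-n}dr$. The function

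$$
{\cal E}(r)=|y'|^2-y\cdot(M+N)y
$$

satisfies ${\cal E}'=-y\cdot N'y$. It therefore increases from $0$ at the origin to $2p/\pi$ at infinity. This gives

$$
Q_3\le\frac{2p}{\pi l^2},\qquad
p^2|y|^2\le\frac{2p}\pi+2\Lambda^2\chi^2+\frac{2l^2|y|^2}{r^2}. \tag{17}
$$

Next multiply Eq. (7) by $r^{-n}y$, integrate by parts, and use $M\ge-p^2$:

$$
\int|y'|^2r^{-n}dr+\tfrac12l^2Q_{n+2}\le p^2Q_n\qquad(n=3,5). \tag{18}
$$

The evanescent component obeys ${\cal K}\chi=-N_{21}\phi$, where ${\cal K}=-\partial_r^2+\Lambda^2+N_{22}$. For $n=\pm1$, and $z$ vanishing at both ends as $\chi$ does, integration by parts gives $\int r^nz{\cal K}z\,dr\ge\Lambda^2\int r^nz^2dr$. By the Schwarz inequality,

$$
\int r^nz^2dr\le\Lambda^{-4}\int r^n({\cal K}z)^2dr. \tag{19}
$$

Since $|N_{21}|\lesssim|l|/r^2$, it follows that

$$
X\equiv\int\frac{\chi^2}{r}\,dr\lesssim\frac{l^2Q_5}{\Lambda^4}\lesssim\frac{p^3}{\Lambda^4l^2}. \tag{20}
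$$

In particular $\Lambda^2X+l^2Q_3\lesssim p$. Now integrate the pointwise bound in Eq. (17) against $(1+r)^{-3}$, and separately against $r^{-2}$ over $r>|l|/p$. Combining each result with the bound on $Q_3$ gives

$$
\int\frac{|y|^2dr}{(1+r)^3}\lesssim\min\left(\frac1p,\frac p{l^2}\right),\qquad Q_2\lesssim\frac1{|l|}. \tag{21}
$$

The first of these proves Eq. (15) for the first term of $h_l$.

The second term of $h_l$ contains a cancellation. Put $\xi=\chi+l\beta^2\phi/(2r^2)$. Because $\Lambda^2+p^2=4/\beta$, the term of order $l/r^2$ drops out of

$$
{\cal K}\xi=-w_{21}\phi+\frac{l\beta^2}2\left[\frac{(N_{22}-N_{11})\phi-N_{12}\chi}{r^2}+\frac{4\phi'}{r^3}-\frac{6\phi}{r^4}\right].
$$

Both $N_{22}-N_{11}$ and $N_{12}$ are $O(|l|/r^2)$. Equations (18) and (19), with $\beta p^2\le2$, give

$$
\Lambda^4\int r\xi^2dr\lesssim Q_3+\beta^4(l^4Q_7+l^2p^2Q_5)\lesssim Q_3.
$$

Moreover,

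$$
\phi_l\chi_{l+1}-\chi_l\phi_{l+1}=\phi_l\xi_{l+1}-\xi_l\phi_{l+1}-\frac{\beta^2}{2r^2}\phi_l\phi_{l+1}.
$$

By the Schwarz inequality, the integral of the modulus of the second term of $h_l$ is thus $\lesssim p/(l^2\Lambda^2)$. This completes the proof of Eq. (15).

For Eq. (16), replace $N$ by $N_0+tW$ with $0\le t\le1$. Equations (17)–(21) hold uniformly in $t$. At $t=0$ the solution is $\phi=\sqrt r\,J_{|l+\alpha|}(pr)$, whose phase shift is $-(\pi\alpha/2)\,{\rm sgn}\,l$. Green's identity gives

$$
\frac{d\delta_l}{dt}=-\frac\pi2\int y\cdot Wy\,dr.
$$

The terms containing $\chi$ are $\lesssim|l|\sqrt{Q_3X}\lesssim p^2/(\Lambda^2|l|)$. The remaining term involves

$$
W_{11}=(r^{-2}+2U)-\alpha^2r^{-2}+2(1-\beta)(g-1), \tag{22}
$$

where $r^{-2}+2U=\nabla^2f/f=O(r^{-4})$. For $k\ge1$ this term is $\lesssim Q_2$. For $k\le1$ it is $\lesssim k^2Q_2+\sqrt{Q_3Q_5}\lesssim k^2/|l|$. This proves Eq. (16).

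For each of the remaining $l$ we have $h_l=O(r^{-3})$. Hence $\sum_l\int|h_l|\,dr$ is finite for every wave vector with $p>0$, and Eq. (14) holds without a cutoff.

*Fast excitations.* For $|l|\le l_0$ and large $p$ the Born series applies. Use a basis that coincides with $(u,v)$ for $r<1$ and turns smoothly, through an angle $O(\beta)$, into $(\phi,\chi)$ for $r>2$. Equation (7) then consists of Bessel equations of orders $|l\pm1|$ and wave numbers $p$ and $i\Lambda$, with two perturbations. One is a potential $\lesssim(1+r)^{-2}$. The other is a first-derivative term with coefficient $O(\beta)$, confined to $1<r<2$.

The Bessel Green functions are $O(1/p)$, and their derivatives on $1<r<2$ are bounded. The series therefore converges with ratio $O(1/p)$, uniformly in $q$, and $|y|\lesssim p^{-1/2}$. The evanescent Green function decays exponentially, so also $|\chi|\lesssim p^{-1/2}(1+r)^{-2}$. Hence $\int|h_l|\,dr\lesssim1/p$.

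Together with Eqs. (13) and (15), and the trivial bound $|x_l|\le\pi$, this shows that for all $l$, $p$ and $q$

$$
|x_l|\lesssim\frac1{1+l^2+p^2}. \tag{23}
$$

The sum of the $x_l$ telescopes modulo $2\pi$, and Eq. (16) fixes its end terms. Thus $\sum_lx_l=2\pi(\alpha-j)$ for an integer $j$, and

$$
p\sigma_\perp=2\pi(\alpha-j)-\sum_l(x_l-\sin x_l). \tag{24}
$$

The quasiclassical result [5] is $p\sigma_\perp=2\pi\alpha$, which corresponds to $j=0$. At large $p$, however, $\sum|x_l|=O(1/p)$ while $\alpha\to1$, so necessarily $j=1$. Also $\sum|x_l|^3=O(p^{-5})$ and $1-\alpha=2/k^4+O(k^{-6})$. Therefore

$$
p\sigma_\perp=-\frac{4\pi}{k^4}+O(p^{-5}),\qquad p\sigma_\parallel=O(p^{-3}). \tag{25}
$$

At any fixed angle to the line, $p\sigma_\perp$ tends to zero from below, whereas the quasiclassical value tends to $2\pi$. The periodicity of the Aharonov–Bohm force in the flux is well known [6, 7]. Here it means that a fast excitation responds only to the small amount by which $\alpha$ falls short of one quantum.

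*Phonons.* Let $k\to0$ with $k^2\le p\le k$, and write $p=k\sin\vartheta$. I show by matched expansions that

$$
\begin{aligned}
\delta_0&=O(k^2|\ln k|),\\
\delta_{\pm1}&=\mp\frac{\pi\alpha}2\pm\frac{\pi k}4\sin^2\vartheta+O(k^2|\ln k|),\\
\delta_l&=-\frac{\pi\alpha}2\,{\rm sgn}\,l+O(k^2|\ln k|/|l|),\qquad|l|\ge2.
\end{aligned}\tag{26}
$$

The leading terms are the known Born phase shifts of a free vortex [1, 5, 8, 14]. What is needed here is control of the remainders in the presence of the core. Equation (16) supplies this for $|l|\ge l_0$, so only finitely many $l$ remain.

Put $u+v=\sqrt r\,fS$ and $u-v=\sqrt r\,f\Phi$. Equation (7) becomes

$$
\begin{gathered}
{\cal A}\Phi=2\Omega S,\qquad({\cal A}+4g)S=2\Omega\Phi,\\
{\cal A}=-\frac1{rf^2}\partial_r\,rf^2\partial_r+\frac{l^2}{r^2}+q^2,\qquad\Omega=\omega-\frac l{r^2}.
\end{gathered}\tag{27}
$$

At $k=0$ and $l\ne0$, the solutions behave at large $r$ either as $\Phi\sim r^{\pm l}$ or exponentially, with rates $\pm2$. A regular solution that decays must annul the quadratic form

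$$
\int rf^2\left[\Phi'^2+S'^2+\frac{l^2(\Phi^2+S^2)+4l\Phi S}{r^2}+4gS^2\right]dr.
$$

For $|l|\ge2$ this form is positive, so there is no such solution.

For $l=1$ there is the translation mode $(u_0,v_0)=\sqrt r\,(f'-f/r,\;f'+f/r)$. It has $u_0<0<v_0$, because $[r^3(f/r)']'=2r^2Uf<0$. Setting $y=(au_0,bv_0)$ makes the quadratic form proportional to

$$
\int\left[u_0^2a'^2+v_0^2b'^2-2gu_0v_0(a-b)^2\right]dr.
$$

So the translation mode is the only decaying solution, as is known for the dilute gas [15]. The case $l=-1$ follows by exchanging $u$ and $v$.

In particular, no regular solution decays exponentially. The two regular solutions have zero Wronskian, while those behaving as $r^l$ and $r^{-l}$ do not. If neither regular solution grew exponentially, their power-law parts would be proportional, and a combination would decay exponentially. There is thus exactly one admissible solution at $k=0$. The other regular solution serves to remove exponential growth at each order in $\omega$ and $q^2$.

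Outside the core $S\simeq\Omega\Phi/2$. The leading $k$-dependent terms in the equation for $\Phi$ are then $p^2\Phi$ and $2l\omega\Phi/r^2$, which generate relative corrections of orders $k^2r^2$ and $k\ln r$. At the matching radius $R=k^{-1/2}$, therefore, $\Phi=r^{|l|}[1+O(k|\ln k|)]$ for $|l|\ge2$.

For $l=\pm1$ the unperturbed $\Phi$ decays, and the first-order term is equally important at $R$. Galilean invariance provides that term exactly:

$$
\Phi=\frac1r+l\omega r,\qquad S=-l\,\frac{f'}f. \tag{28}
$$

To check this, use the following identities, valid at $q=0$:

$$
{\cal A}\,r^{-1}=\frac{2f'}{r^2f},\qquad{\cal A}\,r=-\frac{2f'}f,\qquad({\cal A}+4g)\frac{f'}f=\frac2{r^3}.
$$

The only terms left over in Eq. (27) are $q^2\Phi$ in the first equation and $q^2S-2l\omega^2r$ in the second. They change $\Phi$ by $O(k^2r\ln r)$. At $R$ this is smaller than either term of $\Phi$ by a factor $O(k|\ln k|)$. The function $\mu$ does not appear in $\Phi$.

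For $r>R$ the component $\chi$ is $O(r^{-2})$ times the local amplitude of $\phi$, because the Green function of ${\cal K}$ has range $1/\Lambda$. By Eq. (22), $\phi$ obeys the Bessel equation of order $\nu=|l+\alpha|$, with a perturbation of size $k^2r^{-2}+r^{-4}$.

Write $\phi=\sqrt r\,[c_1J_\nu(pr)-c_2Y_\nu(pr)]$. By variation of constants, the changes in the coefficients between $R$ and infinity satisfy

$$
\begin{aligned}
|\Delta c_1/c_1|&\lesssim\int_R^\infty(k^2r^{-2}+r^{-4})\min(r,1/p)\,dr\lesssim k,\\
|\Delta c_2/c_1|&\lesssim\int_R^\infty(k^2r^{-2}+r^{-4})\min[(pr)^{2\nu},(pr)^{-1}]\,r\,dr\lesssim k^2|\ln k|.
\end{aligned}
$$

For $|l|\ge2$, matching at $R$ gives $c_2/c_1=O(k^3|\ln k|)$. For $l=\pm1$, we match Eq. (28) using $J_1(x)\simeq x/2$ and $Y_1(x)\simeq-2/(\pi x)$, and obtain

$$
\frac{c_2}{c_1}=\frac{l\pi p^2}{4\omega}\,[1+O(k|\ln k|)].
$$

The difference between $\nu$ and $1$ is included in the error, since $p\ge k^2$. At infinity $c_2/c_1=\tan[\delta_l+(\pi\alpha/2)\,{\rm sgn}\,l]$, which gives Eq. (26) for $l\neq0$.

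For $l=0$ the coupling is $N_{12}=2\alpha(g-1)$, and ${\cal K}$ reduces at $k=0$ to the positive operator ${\cal A}+4g$. Eliminate $\chi$ and put $\phi=\sqrt r\,f\varphi$. Then

$$
(rf^2\varphi')'+rf^2(p^2-P)\varphi=0,
$$

where $P$ is of order $k^2(1+r)^{-2}$ and is nonlocal only over distances of order one. Comparison with $J_0(pr)$ gives

$$
\frac2\pi\sin\delta_0=-\int\left[(f^2)'\,pJ_1(pr)\,\varphi+f^2J_0(pr)\,P\varphi\right]r\,dr.
$$

In first order $\varphi=J_0(pr)$, and the integral is $O(k^2|\ln k|)$. This completes Eq. (26).

All the $\delta_l$ can now be chosen small, so $j=0$. Only four differences are of order $k$:

$$
x_{-1}\simeq x_0\simeq\pi k\left(1-\tfrac12\sin^2\vartheta\right),\qquad
x_{-2}\simeq x_1\simeq\tfrac12\pi k\sin^2\vartheta.
$$

The first term of Eq. (24) is exact and the sum is cubic in the $x_l$. First-order phase shifts therefore determine the cross section through third order:

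$$
p\sigma_\perp=2\pi\alpha-\frac{\pi^3k^3}3\left(1-\frac32\sin^2\vartheta+\frac34\sin^4\vartheta\right)+O(k^4|\ln k|). \tag{29}
$$

As a check, the same $x_l$ give $\sigma_\parallel=\kappa^2k/8$ at normal incidence, which agrees with the Born amplitude of Refs. [5, 14].

*Comparison with earlier calculations.* If the vortex is not allowed to respond to the wave, the $\sin^2\vartheta$ term in $\delta_{\pm1}$ is absent. The bracket in Eq. (29) is then replaced by $1$, which reproduces Eq. (2). The universality argument of Ref. [9] covers additions to $\delta_l$ that are even in $l$, whereas the vortex motion adds a term that is odd in $l$ and of first order. At normal incidence it reduces the cubic term by a factor of four.

Wexler and Thouless [3] also held the vortex stationary. In addition, they made the phase shifts decay slowly to zero at large $|l|$. This adds a long tail of small differences $x_l$ with total $-2\pi\alpha$, as a distant ring of opposite vorticity would. The tail cancels the first term of Eq. (24) and leaves the second. Their regularized result, $-\pi^3k^3/(3p)$, is thus the *correction* to the Iordanskii cross section for a stationary vortex. Equation (16) shows that an isolated vortex has no such tail.

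*Thermal average.* Give the incoming excitations the distribution $n_B(\omega-{\bf k}\cdot{\bf v}_n)$, where $n_B$ is the Bose function. Linearizing in ${\bf v}_n$ and using Eq. (14), we get

$$
D_{\parallel,\perp}=\int\frac{d^3k}{(2\pi)^3}(-n_B')\,\frac{p^2}{2}\,\frac{p\sigma_{\parallel,\perp}}{\alpha},\qquad
\rho_n=\int\frac{d^3k}{(2\pi)^3}(-n_B')\,\frac{p^2}2. \tag{30}
$$

The term $2\pi\alpha$ contributes exactly $\kappa\rho_n$.

At low temperature we insert Eq. (29). The excluded cone $p<k^2$ carries a fraction $O(k^4)$ of the angular weight, and $p\sigma_\perp$ is bounded there by Eq. (23). It therefore falls within the error. With the weight that defines $\rho_n$,

$$
\langle\sin^2\vartheta\rangle=\frac45,\qquad\langle\sin^4\vartheta\rangle=\frac{24}{35},\qquad
\langle k^2\rangle\simeq\frac{6!\,\zeta(6)}{4!\,\zeta(4)}T^2=\frac{20\pi^2}7T^2.
$$

The bracket in Eq. (29) averages to $11/35$, so

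$$
\frac{D_\perp}{\kappa\rho_n}=1-\frac{22\pi^4}{147}T^2+O(T^3|\ln T|). \tag{31}
$$

Using $\rho_n\simeq2\pi^2T^4/45$ in the correction and restoring units gives Eq. (3).

At high temperature, note that $-n_B'/T\le\omega^{-2}$, with equality in the limit $T\to\infty$. By Eqs. (23) and (25), $|p\sigma_{\parallel,\perp}|\lesssim(1+p)^{-3}$ uniformly in $q$. In the region $k>1$ the integral of $\omega^{-2}$ over $q$ is $\lesssim(1+p)^{-3}$, which leaves the convergent integral $\int p^3(1+p)^{-6}dp$. In the region $k<1$ the integrand of $D_{\parallel,\perp}/T$ is $\lesssim1/k$. Dominated convergence then gives the finite limits

$$
\lim_{T\to\infty}\frac{D_{\parallel,\perp}}T=\int\frac{d^3k}{(2\pi)^3}\,\frac{p^3\sigma_{\parallel,\perp}}{2\alpha\omega^2}. \tag{32}
$$

The linear law for $D_\parallel$ agrees with Ref. [10]. The normal density grows faster, $\rho_n\simeq\zeta(\frac32)(T/2\pi)^{3/2}$, and Eq. (4) follows.

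## III. Conclusions

For Bogoliubov excitations, Cleary's formula is the value of an absolutely convergent force integral at every wavelength. At low temperature it gives the Iordanskii force with a negative correction of the order found by Wexler and Thouless. The coefficient of that correction is $11/35$ of its value for a stationary vortex. Within Eq. (5) it does not depend on the equation of state or on the resulting core profile.

At high temperature most of the normal density is carried by nearly free atoms, which exert almost no transverse force. The coefficient $D_\perp$ is then parametrically smaller than $\kappa\rho_n$. This regime requires $mc^2\ll k_BT\ll k_BT_c$, where $T_c$ is the transition temperature, and such a window exists in a sufficiently dilute gas. I have not determined the value or sign of the transverse constant in Eq. (32), or the shape of the crossover. Both require the solutions of Eq. (7) for $p$ of order one.

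Interactions between excitations, including inelastic processes involving Kelvin waves, lie outside the approximation used here. Thus ${\bf v}_n$ is the drift velocity of the excitations that arrive at the vortex. Relating it to the normal flow many mean free paths away is a separate hydrodynamic problem [16].
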